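# Exact Block Coordinate Descent Converges to Second-Order Stationary Solutions: Saddle Avoidance Without Invertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that randomly initialized block coordinate descent with exact minimization avoids strict saddle points with probability one, provided the objective is real analytic and the block subproblems are well posed. The number of blocks is arbitrary, the order may be cyclic or randomly permuted, and no proximal term or rank condition on the cross Hessian is needed. The result covers alternating least squares, the higher-order power method, EM for Gaussian mixtures and mean-field variational inference. We prove the same guarantee for the classical two-block ADMM.

The update maps of these algorithms are singular everywhere, so the existing avoidance theorems do not apply to them. Our main tool is a theorem with no invertibility hypothesis: for every real analytic self-map of a connected domain, and for every rational map, the points attracted to unstable fixed points form a null set. Two examples show that exact block minimization can converge to a strict saddle with positive probability if analyticity or well-posedness is dropped.

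## 1 Introduction

This paper concerns the block-structured problem

$$\min\; f(x_1,\dots,x_m)\quad\text{s.t.}\quad x\in X:=X_1\times\cdots\times X_m\subset\mathbb R^N, \tag{1}$$

where each $X_i$ is a connected open subset of a Euclidean space and $f$ is real analytic and possibly non-convex. Exact block coordinate descent (BCD), or alternating minimization, minimizes $f$ over one block at a time. It is the standard method in the following two settings.

**Scenario 1: Matrix and Tensor Factorization.** Given a multilinear map $\mathcal T$, data $Y$ and a parameter $\tau\ge0$, let

$$f(x)=\tfrac12\|\mathcal T(x_1,\dots,x_m)-Y\|^2+\tfrac\tau2\|x\|^2. \tag{2}$$

This includes matrix completion and the CP, Tucker and tensor-train models, with or without missing entries. Here exact BCD is alternating least squares (ALS). For $\mathcal T(x)=x_1\otimes\cdots\otimes x_m$ and $\tau=0$ it is, up to normalization, the higher-order power method.

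**Scenario 2: Inference With Latent Variables.** For data $y_1,\dots,y_n\in\mathbb R^d$ and a Gaussian mixture with parameters $\theta=(\pi_k,\mu_k,\Sigma_k)_{k\le K}$, let

$$f(q,\theta)=\sum_{j=1}^n\sum_{k=1}^K q_{jk}\log\frac{q_{jk}}{\pi_k\,\mathcal N(y_j;\mu_k,\Sigma_k)}. \tag{3}$$

The rows of $q$ and the vector $\pi$ lie in open probability simplices, written in affine coordinates, and $\Sigma_k\succ0$. Exact BCD on (3) is the EM algorithm, and $\min_q f(q,\theta)=-\ell(\theta)$, where $\ell$ is the log-likelihood [17]. Similarly, for a positive distribution $p$ on a finite product space, coordinate ascent variational inference is exact BCD on

$$f(q_1,\dots,q_m)=\mathrm{KL}(q_1\otimes\cdots\otimes q_m\,\|\,p). \tag{4}$$

### 1.1 The objective of this work

We address the following question.

> **(Q)** Does exact BCD, with any number of blocks and no modification, reach second-order stationary solutions from a random starting point?

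We use the terminology of [1]. A point $x^*$ is an *ss1 solution* if $\nabla f(x^*)=0$, and an *ss2 solution* if also $\nabla^2f(x^*)\succeq0$. An ss1 solution that is not ss2 is a *strict saddle*. A *null set* is a set of Lebesgue measure zero, and *random initialization* means sampling from a distribution with a density.

Hong, Lee and Razaviyayn [1] answered the analogous question for two gradient primal-dual methods. They treat one iteration as a map $g$ and show that $Dg$ has an eigenvalue outside the unit disc at every strict saddle. By the stable manifold theorem, the points that stay near such a saddle forever form a null set $S$. Finally, a small step size makes $g$ a diffeomorphism, so the preimages $g^{-t}(S)$ are null as well.

We follow this plan, but its last step fails for exact minimization. A sweep of BCD forgets the old value of its first block, so it maps the whole space into a null set. Removing that block from the state does not repair the argument. For instance, ALS on $\frac12\|UV^T-Y\|^2+\frac\tau2(\|U\|^2+\|V\|^2)$ sets $U=YV(V^TV+\tau I)^{-1}$. If $Y$ is rank deficient, each factor lies in a proper subspace after one sweep.

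Our observation is that $S$ is a special kind of null set. Locally it is a union of fibers of an iterate of $g$, because two nearby points with the same image have the same future. For analytic $g$, the generic rank of the iterates eventually stops dropping. From then on, a typical trajectory is transverse to these fibers, and this is enough to pull $S$ back to a null set. We obtain the following results.

- Theorem 2.1 is an avoidance theorem for analytic and rational maps, with no assumption on the rank of the Jacobian.
- Theorem 2.2 answers (Q) affirmatively for well-posed subproblems, and Corollary 2.1 applies it to both scenarios.
- Theorem 3.1 gives saddle avoidance for the classical ADMM.
- Appendix B shows that the answer to (Q) is negative for $C^\infty$ objectives, and for polynomials whose block minimizers jump.

### 1.2 Existing literature

Saddle avoidance for gradient descent and other first-order methods, including block *gradient* descent, is proved in [2, 3, 4]. These proofs, like that of [1], require an everywhere invertible Jacobian. Later work needs only that preimages of null sets be null, which for a $C^1$ map means that the Jacobian is invertible almost everywhere [5, 6]. The non-autonomous theorem of [7] makes the same assumption. A $C^\infty$ example in [6] shows that it cannot simply be omitted. Theorem 2.1 shows that it can be omitted for analytic maps.

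The closest work on (Q) is by Li, Zhu and Tang [8]. Their result for exact minimization treats *two* blocks, and it assumes strong convexity in each block and a *full-rank cross Hessian* at every strict saddle. The rank condition makes a reduced one-block map nonsingular at the saddle, and a generic-rank argument then makes it nonsingular almost everywhere. We also use generic ranks, but we allow them to be deficient. For analytic objectives this removes both the rank condition and the restriction to two blocks. To our knowledge, no general guarantee was known for three or more blocks.

Other results restore invertibility by changing the algorithm. Proximal terms are added to alternating minimization in [8] and to ADMM in [9]. The M-step of EM is replaced by a gradient step in [10]. A step size is inserted into the Mixing method in [11], specifically to exclude a direct jump onto a saddle. There are also quantitative results for particular random models, such as rank-one Gaussian matrix sensing [12]. Our results give no iteration bound, but they make no statistical assumption on the data.

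Convergence to ss1 solutions through the Łojasiewicz inequality is well understood [13, 14, 15, 18]. We include the short arguments that we need and claim no novelty for them.

## 2 The Exact Block Coordinate Descent Algorithm

Let $M_i(x)$ be the point obtained from $x$ by replacing $x_i$ with a minimizer of $f$ over block $i$.

> **Algorithm 1. Exact block coordinate descent**
>
> Choose $x^0\in X$ and permutations $\sigma_0,\sigma_1,\dots$ of $\{1,\dots,m\}$. For $t\ge0$, set
> $$x^{t+1}=G_{\sigma_t}(x^t),\qquad G_\sigma:=M_{\sigma(m)}\circ\cdots\circ M_{\sigma(1)}.$$

The permutations are chosen independently of $x^0$. We call a sequence *recurrent* if each of its finite initial segments reappears in it infinitely often. Constant and periodic sequences are recurrent. By the Borel–Cantelli lemma, so is almost every sequence of i.i.d. random permutations.

### 2.1 Application in factorization and inference problems

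In Scenario 1, every subproblem is a convex quadratic program. Its Hessian is at least $\tau I$, and it can be singular when $\tau=0$.

For (3), assume that the data affinely span $\mathbb R^d$. The $q$-subproblem has a positive definite Hessian, and its minimizer is the posterior, whose entries are positive. With $w_k=\sum_jq_{jk}$, the unique minimizer over $\theta$ is

$$\pi_k=\frac{w_k}{n},\qquad \mu_k=\frac1{w_k}\sum_jq_{jk}y_j,\qquad \Sigma_k=\frac1{w_k}\sum_jq_{jk}(y_j-\mu_k)(y_j-\mu_k)^T\succ0 .$$

The Hessian at this minimizer is positive definite. Indeed, in natural parameters the subproblem is an affine function plus positive multiples of the log-partition functions of minimal exponential families.

For (4), each subproblem is negative entropy plus an affine function. Its minimizer is $q_i\propto\exp(\mathbb E_{q_{-i}}\log p)$, whose entries are bounded below by a positive constant depending only on $p$.

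### 2.2 Convergence to ss1 solutions

Our assumptions are as follows.

- **A1.** $f$ is real analytic on $X$.
- **A2.** One of the following holds.
  - (a) For every $i$ and $x\in X$, the $i$th subproblem has a unique minimizer, the block Hessian $\nabla^2_{ii}f$ is positive definite there, and $M_i$ is continuous.
  - (b) $X=\mathbb R^N$, and $f$ is a polynomial that is bounded below and is convex of degree at most two in each block. If a subproblem is singular, any minimizer may be selected.
- **A3.** The sequence $(\sigma_t)$ is recurrent.

Problems (3) and (4) satisfy A2(a), as does any analytic $f$ on $\mathbb R^N$ that is strongly convex in each block. Problem (2) satisfies A2(b).

Under A2(a), we call every point of $X$ *admissible*. Under A2(b), a point is *admissible* if all the blocks $\nabla^2_{ii}f$ are positive definite there.

**Claim 2.1.** *Suppose A1 and A2 hold, and the iterates have an admissible limit point $x^*$. Then $M_i(x^*)=x^*$ and $\nabla^2_{ii}f(x^*)\succ0$ for all $i$. Moreover, $x^*$ is an ss1 solution and $x^t\to x^*$.*

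The proof is in Appendix A.1.

### 2.3 Convergence to ss2 solutions

We begin with a result about general iterations. Let $X\subset\mathbb R^N$ be open and connected. Let $\mathcal G$ be a finite family of maps of one of two kinds.

- *Analytic case.* Each $g\in\mathcal G$ is a real analytic map $X\to X$.
- *Rational case.* $X=\mathbb R^N$. Each $g\in\mathcal G$ has domain $\{p_g\ne0\}$ for a polynomial $p_g$, and its components are polynomials divided by powers of $p_g$.

Each kind of map is closed under composition.

**Definition 2.1.** A common fixed point $x^*$ of the maps in $\mathcal G$ is *unstable* if there are a number $\gamma>1$ and a quadratic form $Q$, taking at least one negative value, such that

$$Q(Dg(x^*)d)<\gamma\,Q(d)\qquad\text{for all } d\neq0 \text{ and } g\in\mathcal G. \tag{5}$$

Indefinite quadratic forms are a standard way to express hyperbolicity [19]. For a single map, (5) holds whenever $J=Dg(x^*)$ has spectral radius greater than one. To see this, choose $\sqrt\gamma$ between $1$ and the spectral radius, different from the modulus of every eigenvalue. Split $\mathbb R^N=E_-\oplus E_+$ into the invariant subspaces for the eigenvalues of modulus below and above $\sqrt\gamma$. In suitable Euclidean norms, $J/\sqrt\gamma$ strictly contracts $E_-$ and strictly expands $E_+$. Then $Q(d)=\|d_-\|^2-\|d_+\|^2$ satisfies (5).

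**Theorem 2.1.** *Let $(g_t)_{t\ge0}$ be a recurrent sequence in $\mathcal G$. The set of $x^0$ for which the iteration $x^{t+1}=g_t(x^t)$ is defined for all $t$ and converges to an unstable fixed point is null.*

*In particular, for any single analytic or rational map $g$, only a null set of points converge to fixed points at which $Dg$ has an eigenvalue of modulus greater than one.*

**Proof.** Write $\Phi_t=g_{t-1}\circ\cdots\circ g_0$, with $\Phi_0$ the identity, and let $\Omega_t$ be its open domain. We may assume that an unstable fixed point exists, so that no $\Omega_t$ is empty.

**Step 1 (locally trapped sets are null).** Fix an unstable point $x^*$, with $Q$ and $\gamma$ as in (5). By compactness of the unit sphere, (5) persists when $Dg(x^*)$ is replaced by any sufficiently close matrix. Since $g(x)-g(x')=\int_0^1Dg(x'+s(x-x'))\,ds\,(x-x')$, there is an open ball $O$ around $x^*$ such that

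$$Q(g(x)-g(x'))\le\gamma\,Q(x-x')\qquad\text{for all } x,x'\in O,\ g\in\mathcal G. \tag{6}$$

For $k\ge0$, define the Borel set

$$S_k=\{z\in O:\ g_{t}\circ\cdots\circ g_k(z)\in O\ \text{ for all } t\ge k\}.$$

Suppose $z,z'\in S_k$ and $Q(z-z')<0$. By (6), the value of $Q$ on the difference of the two trajectories tends to $-\infty$. This is impossible because $O$ is bounded. So if $v$ is a vector with $Q(v)<0$, then $S_k$ meets each line parallel to $v$ at most once. By Fubini's theorem, $S_k$ is null.

**Step 2 (the generic rank stabilizes).** Let $r_t$ be the maximal rank of $D\Phi_t$ on $\Omega_t$. Each minor of $D\Phi_t$ is an analytic function on a connected open set or a rational function. It therefore vanishes either identically or only on a null set. Hence $\operatorname{rank}D\Phi_t=r_t$ almost everywhere on $\Omega_t$.

The chain rule gives $r_{t+1}\le r_t$. So there are integers $p\ge1$ and $r\ge0$ with

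$$r_t=r\qquad\text{for all }t\ge p. \tag{7}$$

**Step 3 (pulling back).** We show that $E_k:=\Phi_k^{-1}(S_k)$ is null for every $k$. These sets increase with $k$. By recurrence, it therefore suffices to treat those $k$ for which

$$g_{k+j}=g_j\quad(0\le j<p),\qquad\text{so that}\qquad \Phi_{k+p}=\Phi_p\circ\Phi_k. \tag{8}$$

By (7), all points of $E_k$ outside a null set satisfy $\operatorname{rank}D\Phi_{k+p}(x)=r$. Fix such a point $x\in E_k$ and put $z=\Phi_k(x)\in S_k$.

By (8), $D\Phi_p(z)$ has rank at least $r$. Since $r$ is the maximal rank of $D\Phi_p$, the rank equals $r$ throughout a neighborhood of $z$. The constant rank theorem gives a neighborhood $W$ of $z$, a diffeomorphism

$$(u,w):W\to C_1\times C_2\subset\mathbb R^r\times\mathbb R^{N-r}$$

onto a product of open cubes, and a smooth map $\psi$ on $C_1$, such that $\Phi_p=\psi\circ u$ on $W$.

By (8) and $z\in S_k$, the points $\Phi_0(z),\dots,\Phi_p(z)$ lie in $O$. Shrink the cubes so that $\Phi_j(W)\subset O$ for $0\le j\le p$. A point $z'\in W$ then belongs to $S_k$ if and only if $\Phi_p(z')\in S_{k+p}$. In other words,

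$$S_k\cap W=u^{-1}(Z),\qquad Z:=\psi^{-1}(S_{k+p})\subset C_1. \tag{9}$$

If $r=0$, then (9) and $z\in S_k$ give $W\subset S_k$, contradicting Step 1. So $r\ge1$. By Step 1 and (9), the product $Z\times C_2$ is null in $\mathbb R^N$. Hence $Z$ is null in $\mathbb R^r$.

Near $x$ we have $\Phi_{k+p}=\psi\circ(u\circ\Phi_k)$, and the left side has rank $r$ at $x$. Therefore $u\circ\Phi_k$ is a submersion into $\mathbb R^r$ on some neighborhood $V$ of $x$ with $\Phi_k(V)\subset W$. By (9),

$$E_k\cap V=V\cap(u\circ\Phi_k)^{-1}(Z).$$

A submersion is a linear projection in suitable local coordinates, so this set is null. Countably many such neighborhoods $V$ cover $E_k$ up to a null set. Hence $E_k$ is null.

**Step 4 (all unstable points).** By Lindelöf's lemma, countably many of the balls from Step 1 cover the set of unstable fixed points. A trajectory that converges to one of these points eventually stays in one of these balls. Its starting point then lies in one of the sets $E_k$ attached to that ball. There are countably many such sets, and each is null. **Q.E.D.**

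To apply the theorem, we must show that strict saddles are unstable for all orders of the blocks at once. For one fixed order this is the Ostrowski–Reich principle for the Gauss–Seidel method [16]; see also [4]. We prove the uniform version in Appendix A.2.

**Claim 2.2.** *Suppose A1 and A2 hold. Let $x^*$ be a strict saddle with $M_i(x^*)=x^*$ and $\nabla_{ii}^2f(x^*)\succ0$ for all $i$. Then $x^*$ is unstable for the family of all sweeps $G_\sigma$. The Hessian $\nabla^2f(x^*)$ is allowed to be singular.*

**Theorem 2.2.** *Suppose A1–A3 hold and $x^0$ is initialized randomly. With probability one, if the iterates of Algorithm 1 have an admissible limit point, then they converge to it and it is an ss2 solution.*

*In particular, if A2(a) holds and $f$ has compact sublevel sets, then Algorithm 1 converges to an ss2 solution with probability one.*

**Proof.** Under A2(a), the new block in $M_i(x)$ is a continuous, nondegenerate solution of $\nabla_if=0$. The analytic implicit function theorem shows that $M_i$ is analytic. So the sweeps fall under the analytic case.

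Under A2(b), Cramer's rule shows that $M_i$ is rational on $\{\det\nabla_{ii}^2f\ne0\}$. So the sweeps, restricted to nonsingular subproblems, fall under the rational case. If no run has an admissible limit point, there is nothing to prove. Otherwise Claim 2.1 gives an admissible point fixed by every $M_i$. This point lies in every $\Omega_t$, so the complement of $\Omega_t$ is the zero set of a nonzero polynomial. Thus almost every run meets only nonsingular subproblems.

In both cases, Claim 2.1 shows that a run with an admissible limit point converges to it, and that the limit is ss1. If the limit is not ss2, it is unstable by Claim 2.2. By Theorem 2.1, this happens only for a null set of starting points. **Q.E.D.**

For i.i.d. permutations, we apply the theorem conditionally on $(\sigma_t)$.

**Corollary 2.1.** *Under A3 and random initialization, each of the following holds with probability one.*

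1. *For every multilinear model (2) with $\tau>0$ and every $Y$, ALS converges to an ss2 solution.*
2. *For $\tau=0$, any limit point of ALS at which the least squares subproblems have full column rank is the limit of the whole sequence, and it is an ss2 solution.*
3. *For every tensor $Y\neq0$ of order $m\geq 2$, rank-one ALS with $\tau=0$ converges to an ss2 solution.*
4. *For every positive $p$, coordinate ascent variational inference converges to an ss2 solution of (4).*
5. *Let the data affinely span $\mathbb R^d$. If EM has a limit point $\theta^*$ with positive weights and nonsingular covariances, then it converges to $\theta^*$, and $\nabla\ell(\theta^*)=0$, $\nabla^2\ell(\theta^*)\preceq0$. If only the means are estimated, EM converges to a point with these two properties, for any data.*

**Proof.** Part 2 restates Theorem 2.2. In parts 1 and 4, all points are admissible and the iterates stay in a compact subset of $X$.

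In part 3, the admissible points are those with all factors nonzero. A best rank-one approximation of $Y$ gives an admissible point fixed by every $M_i$. As in the last proof, almost every run then meets only nonsingular subproblems, so its factors never vanish. We now use an observation from [15]. After each block update the residual is orthogonal to the model, which gives $\prod_j\|x_j\|^2=\|Y\|^2-2f(x)$. From the first update on, this product is nondecreasing and bounded. Since one factor changes at a time, each $\|x_j\|$ is nondecreasing and bounded. So an admissible limit point exists.

In part 5, a sweep is a continuous function of $\theta$ alone. Hence only $\theta^0$ needs to be random, and a limit point of $\theta^t$ yields a limit point of $(q^t,\theta^t)$ in $X$. Theorem 2.2 gives convergence to an ss2 solution of (3). There $\nabla\ell=0$, and $-\nabla^2\ell$ is a Schur complement of $\nabla^2f\succeq0$. When only the means are estimated, A2(a) holds for any data, and the updated means stay in the convex hull of the data. **Q.E.D.**

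## 3 The Classical ADMM

We now turn to exact block minimization in a primal-dual method. Consider

$$\min\; f(x)+h(y)\quad\text{s.t.}\quad Ax+By=b, \tag{10}$$

with augmented Lagrangian

$$L(x,y,\lambda)=f(x)+h(y)+\langle\lambda,Ax+By-b\rangle+\tfrac\rho2\|Ax+By-b\|^2,\qquad\rho>0.$$

A triple $(x^*,y^*,\lambda^*)$ is an ss1 solution if it is feasible and satisfies $\nabla f(x^*)+A^T\lambda^*=0$ and $\nabla h(y^*)+B^T\lambda^*=0$. It is an ss2 solution if, in addition,

$$u^T\nabla^2f(x^*)u+v^T\nabla^2h(y^*)v\ge0\qquad\text{whenever } Au+Bv=0. \tag{11}$$

An ss1 solution that violates (11) is a strict saddle.

> **Algorithm 2. The classical ADMM**
>
> Choose $z^0=(x^0,y^0,\lambda^0)$. For $t\ge0$, set
> $$x^{t+1}=\arg\min_xL(x,y^t,\lambda^t),\qquad y^{t+1}=\arg\min_yL(x^{t+1},y,\lambda^t),$$
> $$\lambda^{t+1}=\lambda^t+\rho(Ax^{t+1}+By^{t+1}-b).$$

Unlike the methods of [1] and [9], this algorithm uses neither linearization nor a proximal term.

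### 3.1 Application in the consensus problem

To minimize $f(x)+\sum_{i=1}^nh_i(x)$, give agent $i$ a copy $y_i$ and impose $y_i=x$. Then $A$ is a stack of identity matrices, $B=-I$ and $b=0$, and the agents solve their subproblems in parallel. Whenever $B=-I$, the optimality condition of the $y$-step reads

$$\lambda^{t+1}=\nabla h(y^{t+1}). \tag{12}$$

So even the pair $(y,\lambda)$ is confined to a null set after one iteration.

### 3.2 Convergence to ss1 solutions

We use the following assumptions. The third is needed only to guarantee convergence.

- **B1.** $f$ and $h$ are real analytic on the whole space.
- **B2.** For some $c>0$, we have $\nabla^2f+\rho A^TA\succeq cI$ and $\nabla^2h+\rho B^TB\succeq cI$ everywhere.
- **B3.** $B=-I$, the gradient $\nabla h$ is $L_h$-Lipschitz, $\rho>2L_h$, and $f(x)+h(Ax-b)$ is coercive.

Under B1 and B2 the subproblems are strongly convex. By the implicit function theorem, one iteration is then an analytic map $g$ of the whole space into itself. Its fixed points are exactly the ss1 solutions.

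**Claim 3.1.** *Under B1–B3, Algorithm 2 converges to an ss1 solution from every starting point.*

This is a variant of known results [18]. A proof is in Appendix A.3.

### 3.3 Convergence to ss2 solutions

The next claim uses the spectral argument of [1]. We eliminate the multiplier, symmetrize the remaining matrix by a diagonal scaling, and follow its smallest eigenvalue until it crosses zero. The details are in Appendix A.4.

**Claim 3.2.** *Under B1 and B2, the Jacobian $Dg$ has a real eigenvalue greater than one at every strict saddle.*

**Theorem 3.1.** *Suppose B1 and B2 hold and $(y^0,\lambda^0)$ is initialized randomly. Then Algorithm 2 converges to a strict saddle with probability zero. If B3 also holds, it converges to an ss2 solution with probability one.*

**Proof.** By Claim 3.2 and Theorem 2.1, the triples $z^0$ attracted to strict saddles form a null set. Membership in this set does not depend on $x^0$, so the corresponding pairs $(y^0,\lambda^0)$ form a null set too. The last assertion follows from Claim 3.1. **Q.E.D.**

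## 4 Conclusion

For analytic and rational iterations, local instability of a fixed point is enough for almost sure avoidance. Exact BCD and the classical ADMM therefore need no step size or proximal term to avoid strict saddles.

The guarantees are asymptotic, and an ss2 solution need not be a local minimizer. We make no claim about limit points at which an unregularized least squares subproblem is singular, or about limits on the boundary of $X$. Sampling blocks with replacement, and ADMM with three or more blocks, are also not covered.

## A Appendix

### A.1 Proof of Claim 2.1

We use the Łojasiewicz gradient inequality [20]: if $\varphi$ is analytic near $z^*$, then there are $C>0$ and $\vartheta\in(0,1)$ such that $|\varphi(z)-\varphi(z^*)|^\vartheta\le C\|\nabla\varphi(z)\|$ near $z^*$. The following consequence is the argument of [13].

**Lemma A.1.** *Let $\varphi$ be analytic on an open set containing a sequence $(z^t)$ and one of its limit points $z^*$. Suppose $\varphi(z^t)$ is nonincreasing. Suppose also that there are $\alpha,\beta>0$ such that*

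$$\varphi(z^t)-\varphi(z^{t+1})\ge \alpha\|z^{t+1}-z^t\|^2,\qquad\|\nabla\varphi(z^t)\|\le \beta\|z^{t+1}-z^t\| \tag{13}$$

*whenever $z^t$ is sufficiently close to $z^*$. Then $z^t\to z^*$.*

**Proof.** The numbers $e_t=\varphi(z^t)-\varphi(z^*)$ decrease to zero. Take a ball of radius $\delta$ around $z^*$ in which both (13) and the Łojasiewicz inequality hold. If $z^t$ is in this ball and $e_t>0$, concavity gives

$$e_t^{1-\vartheta}-e_{t+1}^{1-\vartheta}\ge(1-\vartheta)\frac{e_t-e_{t+1}}{e_t^{\vartheta}}\ge c_0\|z^{t+1}-z^t\|,\qquad c_0=\frac{(1-\vartheta)\alpha}{C\beta}.$$

If $e_t=0$, then $z^{t+1}=z^t$ and the outer inequality still holds. Choose $t_0$ with $\|z^{t_0}-z^*\|+e_{t_0}^{1-\vartheta}/c_0<\delta$. By induction and summation, all later iterates stay in the ball and the trajectory has finite length. It therefore converges, and its limit must be $z^*$. **Q.E.D.**

We now prove the claim.

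**Step 1.** Each $M_i$ is single-valued and continuous near the admissible point $x^*$. The objective values, including those within a sweep, decrease to $f(x^*)$. Take a subsequence $x^{t_j}\to x^*$ along which $\sigma_{t_j}$ is one fixed permutation $\sigma$.

By continuity, $f(M_{\sigma(1)}(x^*))=f(x^*)$. Uniqueness of the block minimizer gives $M_{\sigma(1)}(x^*)=x^*$. Repeating this argument through the sweep gives $M_i(x^*)=x^*$ for all $i$. Hence $\nabla f(x^*)=0$. Also $\nabla_{ii}^2f(x^*)\succ0$, by A2(a) or by admissibility.

**Step 2.** Choose a ball around $x^*$ on which $\nabla^2_{ii}f\succeq2\alpha I$ for all $i$ and $\|\nabla^2f\|\le\Lambda$, for some $\alpha,\Lambda>0$. Any sweep that starts close enough to $x^*$ stays in this ball. The update of block $i$ then lowers $f$ by at least $\alpha\|x_i^{t+1}-x_i^t\|^2$.

Moreover, $\nabla_if$ vanishes just after this update, at a point within distance $\|x^{t+1}-x^t\|$ of $x^t$. So (13) holds with $\beta=\Lambda\sqrt m$, and Lemma A.1 applies. **Q.E.D.**

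### A.2 Proof of Claim 2.2

Let $H=\nabla^2f(x^*)$, and choose $a>0$ with $H_{ii}\succeq aI$ for all $i$.

**Step 1.** Differentiating the optimality condition for block $i$ gives $DM_i(x^*)d=d+e$, where $e$ is supported on block $i$ and $(H(d+e))_i=0$. Consequently,

$$d^THd=(d+e)^TH(d+e)+e_i^TH_{ii}e_i.$$

Fix any $\sigma$, and write $J=DG_\sigma(x^*)$ and $\Delta=Jd-d$. Each block changes once in a sweep, so summing the last identity gives

$$(Jd)^TH(Jd)\le d^THd-a\|\Delta\|^2. \tag{14}$$

Let $d^{(i)}$ be the vector just after the linearized update of block $i$. Then $(Hd^{(i)})_i=0$ and $\|d^{(i)}-d\|\le\|\Delta\|$. Hence

$$\|Hd\|\le\sqrt m\,\|H\|\,\|\Delta\|. \tag{15}$$

With $H^\dagger$ the pseudoinverse, we have $d^THd=(Hd)^TH^\dagger(Hd)$. So $|d^THd|\le\kappa\|\Delta\|^2$, where $\kappa=m\|H\|^2\|H^\dagger\|$.

**Step 2.** Let $P$ be the orthogonal projector onto $\ker H$. Define

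$$\varepsilon=\frac a{8\kappa},\qquad\eta=\frac{a}{4(1+1/\varepsilon)},\qquad\gamma=1+2\varepsilon,\qquad Q(d)=d^THd+\eta\|Pd\|^2.$$

None of these depends on $\sigma$. The form $Q$ is negative on any eigenvector of $H$ with a negative eigenvalue. Young's inequality gives $\|PJd\|^2\le(1+\varepsilon)\|Pd\|^2+(1+1/\varepsilon)\|\Delta\|^2$. Combining this with (14),

$$\begin{aligned}Q(Jd)-\gamma Q(d)&\le-\big(a-2\varepsilon\kappa-\eta(1+1/\varepsilon)\big)\|\Delta\|^2-\eta\varepsilon\|Pd\|^2\\&=-\tfrac a2\|\Delta\|^2-\eta\varepsilon\|Pd\|^2.\end{aligned}$$

If the right side is zero, then $Pd=0$ and, by (15), $Hd=0$. This forces $d=0$, which proves (5). **Q.E.D.**

### A.3 Proof of Claim 3.1

Let $t\ge1$. By (12), $\|\lambda^{t+1}-\lambda^t\|\le L_h\|y^{t+1}-y^t\|$. The dual step raises $L$ by $\|\lambda^{t+1}-\lambda^t\|^2/\rho$. Strong convexity of the two subproblems therefore gives

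$$L(z^t)-L(z^{t+1})\ge\frac c2\|x^{t+1}-x^t\|^2+\Big(\frac{\rho-L_h}2-\frac{L_h^2}\rho\Big)\|y^{t+1}-y^t\|^2.$$

The last coefficient is positive because $\rho>2L_h$. This yields the first inequality of (13) for $\varphi=L$.

By (12) and the Lipschitz continuity of $\nabla h$,

$$L(z^t)\ge f(x^t)+h(Ax^t-b)+\frac{\rho-L_h}{2}\|Ax^t-y^t-b\|^2.$$

Coercivity now bounds $x^t$, then $y^t$, and then $\lambda^t$.

Finally, the updates give

$$\nabla_xL(x^{t+1},y^t,\lambda^t)=0,\qquad\nabla_yL(x^{t+1},y^{t+1},\lambda^t)=0,\qquad\nabla_\lambda L(z^{t+1})=(\lambda^{t+1}-\lambda^t)/\rho.$$

Since $\nabla L$ is Lipschitz on bounded sets, the second inequality of (13) follows. By Lemma A.1 the iterates converge. The limit is a fixed point of $g$, and hence an ss1 solution. **Q.E.D.**

### A.4 Proof of Claim 3.2

Let $F=\nabla^2f(x^*)$ and $H=\nabla^2h(y^*)$.

**Step 1.** Differentiating the three updates shows that $Dg(z^*)$ maps $(u,v,w)$ to $\mu(u,v,w)$ if and only if

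$$\begin{aligned}\mu(F+\rho A^TA)u+\rho A^TBv+A^Tw&=0,\\ \mu\rho B^TAu+\mu(H+\rho B^TB)v+B^Tw&=0,\\ (\mu-1)w&=\mu\rho(Au+Bv).\end{aligned}$$

Put $\mu=1/(1-s)$ with $0<s<1$. The third equation becomes $w=\rho(Au+Bv)/s$. Substitute this into the first two and multiply them by $s/\mu$. The result is

$$\begin{bmatrix}sF+\rho A^TA&(1-s^2)\rho A^TB\\ \rho B^TA&sH+\rho B^TB\end{bmatrix}\begin{bmatrix}u\\v\end{bmatrix}=0. \tag{16}$$

Conjugation by $\operatorname{diag}(I,\sqrt{1-s^2}\,I)$ turns the matrix in (16) into the symmetric matrix

$$R(s)=\begin{bmatrix}sF+\rho A^TA&\sqrt{1-s^2}\,\rho A^TB\\ \sqrt{1-s^2}\,\rho B^TA&sH+\rho B^TB\end{bmatrix}.$$

**Step 2.** The matrix $R(s)$ is continuous on $[0,1]$, and $R(1)\succ0$ by B2. At a strict saddle there is a vector $d=(u,v)$ with $Au+Bv=0$ and $u^TFu+v^THv=-\nu<0$. For this vector,

$$d^TR(s)d=-\nu s+2\rho\big(1-\sqrt{1-s^2}\big)\|Au\|^2,$$

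which is negative for small $s>0$. So the smallest eigenvalue of $R(s)$ vanishes at some $s^*\in(0,1)$. Then (16) has a nonzero solution, and $1/(1-s^*)>1$ is an eigenvalue of $Dg(z^*)$. **Q.E.D.**

## B Counterexamples

Both examples have two scalar blocks, updated in the order $x,y$.

**Example B.1 (analyticity cannot be weakened to $C^\infty$).** This example is in the spirit of the one for gradient descent in [6]. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\varepsilon\le1$, set

$$f(x,y)=\tfrac12(x^2+y^2)-2xy\,\omega(x,y),\qquad\omega=\chi\big(\varepsilon\log(x^2+y^2)\big),$$

with $\omega(0,0)=1$. At distance $R$ from the origin, $\|\nabla\omega\|\le C\varepsilon/R$ and $\|\nabla^2\omega\|\le C\varepsilon/R^2$, where $C$ depends only on $\chi$. Hence $f_{xx}=1-4y\omega_x-2xy\omega_{xx}=1+O(\varepsilon)$ uniformly, and likewise for $f_{yy}$.

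For small $\varepsilon$, the function $f$ is therefore smooth, coercive and strongly convex in each block, so A2(a) holds. The origin is a strict saddle, with Hessian eigenvalues $3$ and $-1$. Yet if $|y^0|\ge e^{1/(2\varepsilon)}$, then $x^1=0$ and $y^1=0$, and the iterates remain at the origin.

Since $f_{xx}$ and $f_{yy}$ are positive, the cross derivative is nonzero at every strict saddle. So a full-rank cross Hessian at the saddles is no substitute for analyticity.

**Example B.2 (A2 cannot be dropped).** Consider the polynomial

$$f(x,y)=1+y^2+(x-1)^2\,k(x,y),\qquad k(x,y)=3x^2-2x-1-5xy+y^4.$$

It is coercive because $k$ is. For $|y|\ge2$,

$$\min_xk(x,y)=y^4-1-\tfrac1{12}(2+5y)^2\ge y^4-3y^2-1>0.$$

Thus $|y^0|\ge2$ gives $x^1=1$. The next three subproblems have objectives

$$f(1,y)=1+y^2,\qquad f(x,0)=x^2(3x^2-8x+6),\qquad f(0,y)=y^2+y^4.$$

Each has the unique minimizer $0$. So the iterates reach the origin in two sweeps and stay there. The Hessian at the origin is $\begin{bmatrix}12&-5\\-5&2\end{bmatrix}$, with determinant $-1$, so the origin is a strict saddle. Every subproblem met along these runs has a unique nondegenerate minimizer. It is therefore not enough to require well-posedness only along the trajectory.

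In both examples, rescaling the variables brings the failure probability arbitrarily close to one for any given initial density.

## References

[1] M. Hong, J. D. Lee and M. Razaviyayn. Gradient primal-dual algorithm converges to second-order stationary solutions for nonconvex distributed optimization. arXiv:1802.08941, 2018.

[2] J. D. Lee, M. Simchowitz, M. I. Jordan and B. Recht. Gradient descent only converges to minimizers. COLT, 2016.

[3] I. Panageas and G. Piliouras. Gradient descent only converges to minimizers: non-isolated critical points and invariant regions. ITCS, 2017.

[4] J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan and B. Recht. First-order methods almost always avoid saddle points. arXiv:1710.07406, 2017.

[5] P. Cheridito, A. Jentzen and F. Rossmannek. Gradient descent provably escapes saddle points in the training of shallow ReLU networks. arXiv:2208.02083, 2022.

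[6] A.-A. Muşat and N. Boumal. Gradient descent avoids strict saddles with a simple line-search method too. arXiv:2507.13804, 2025.

[7] A.-A. Muşat and N. Boumal. A non-autonomous center-stable set theorem for saddle avoidance in optimization. arXiv:2603.02782, 2026.

[8] Q. Li, Z. Zhu and G. Tang. Alternating minimizations converge to second-order optimal solutions. ICML, PMLR 97:3935–3943, 2019.

[9] S. Li, Z. Zhu and Q. Li. Second-order KKT guarantees for Bregman ADMM in nonconvex and non-Lipschitz optimization. arXiv:2606.28307, 2026.

[10] C. Jin, Y. Zhang, S. Balakrishnan, M. J. Wainwright and M. I. Jordan. Local maxima in the likelihood of Gaussian mixture models: structural results and algorithmic consequences. NeurIPS, 2016.

[11] P.-W. Wang, W.-C. Chang and J. Z. Kolter. The Mixing method: low-rank coordinate descent for semidefinite programming with diagonal constraints. arXiv:1706.00476, 2017.

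[12] K. Lee and D. Stöger. Randomly initialized alternating least squares: fast convergence for matrix sensing. arXiv:2204.11516, 2022.

[13] P.-A. Absil, R. Mahony and B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. SIAM J. Optim. 16, 2005.

[14] Y. Xu and W. Yin. A block coordinate descent method for regularized multiconvex optimization with applications to nonnegative tensor factorization and completion. SIAM J. Imaging Sci. 6, 2013.

[15] A. Uschmajew. A new convergence proof for the higher-order power method and generalizations. arXiv:1407.4586, 2014.

[16] A. M. Ostrowski. On the linear iteration procedures for symmetric matrices. Rend. Mat. Appl. 14, 1954.

[17] R. M. Neal and G. E. Hinton. A view of the EM algorithm that justifies incremental, sparse, and other variants. In *Learning in Graphical Models*, 1998.

[18] G. Li and T. K. Pong. Global convergence of splitting methods for nonconvex composite optimization. SIAM J. Optim. 25, 2015. See also M. Hong, Z.-Q. Luo and M. Razaviyayn, arXiv:1410.1390.

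[19] J. Lewowicz. Lyapunov functions and topological stability. J. Differential Equations 38, 1980.

[20] S. Łojasiewicz. *Ensembles semi-analytiques*. IHES notes, 1965.
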